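# Conditioned Galton–Watson trees increase under exponential tilting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every offspring law, the Galton–Watson tree conditioned to survive is stochastically increasing under exponential tilting, in the order given by embeddings of rooted trees. The same holds when the tree is conditioned to reach a given generation. If the offspring law is log-concave on the positive integers, the critical and supercritical trees can be nested as subsets of the Ulam–Harris tree. This extends theorems of Lyons, Peled and Schramm and of Broman, and answers questions of Broman and Fleurat. We also show that exponential tilting is the only monotone reweighting that works for all offspring laws. Finally, the analogous statement for percolation on $\mathbb Z^d$ is false for sites when $d\ge3$ and for bonds when $d\ge 11$.

## 1. Introduction

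### Setting

Let $(w_k)_{k\ge0}$ be nonnegative, with $w_0>0$ and $w_k>0$ for some $k\ge2$. Put $f(s)=\sum_k w_ks^k$. For $\theta>0$ with $f(\theta)<\infty$, let
$$\mu_\theta(k)=\frac{w_k\theta^k}{f(\theta)},\qquad m(\theta)=\sum_k k\mu_\theta(k)\in(0,\infty].$$
The mean $m$ is strictly increasing. The weights $1$, $1/k!$ and $\binom dk$ give the geometric, Poisson and binomial families.

Let $T(\theta)$ be a Galton–Watson tree with offspring law $\mu_\theta$, and let $Z_n$ be the size of its $n$th generation. Write $T_n(\theta)$ for $T(\theta)$ conditioned on $Z_n>0$, and $T_\infty(\theta)$ for the local limit as $n\to\infty$. If $m(\theta)>1$, this limit is the tree conditioned to be infinite. If $m(\theta)\le1$, it is Kesten's size-biased tree [K]. Explicitly, writing $t|_h$ for the restriction of a tree to generations $0,\dots,h$,
$$\mathbb P(T_\infty|_h=t)=\mathbb P(T|_h=t)\cdot\begin{cases}(1-q^{Z_h(t)})/(1-q),&m>1,\\ Z_h(t)\,m^{-h},&m\le1,\end{cases}\tag{1}$$
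where $q$ is the extinction probability.

All trees are plane trees, viewed as subsets of the Ulam–Harris tree. We use two partial orders.

* $t\subseteq t'$ is inclusion of these subsets.
* $t\preceq t'$ means that some injection $t\to t'$ preserves the root, the parent relation and the order of siblings.

Inclusion implies $\preceq$, which implies containment as unordered rooted trees.

### Previous results

Monotonicity of $T_\infty(\theta)$ was known for the following families.

* Poisson offspring, for containment of unordered trees (Lyons, Peled and Schramm [LPS]).
* Binomial$(d,p)$ offspring with $d=2,3$, as subtrees of the $d$-ary tree (Broman [B1]). The case $d\ge4$ is posed there as an open problem.
* Geometric offspring, for $\subseteq$ (Broman [B2]).

These proofs all rely on the theorem of Luczak and Winkler [LW] that the corresponding trees conditioned on their *size* can be grown one vertex at a time. Janson [J] showed that this growth property fails for general offspring laws. Fleurat [F] proved it for log-concave laws, and asked whether the results on infinite trees extend beyond the three classical families.

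Broman [B1, Example 1.1] showed that stochastic monotonicity of the offspring laws is not enough. He also raised the corresponding question for bond percolation on $\mathbb Z^d$ [B1, Open Problem 4.3].

### New results

**Theorem 1.** For arbitrary weights $w$, every $n\in\{0,1,\dots,\infty\}$ and all $\theta_1<\theta_2$ with $f(\theta_2)<\infty$, there is a coupling with
$$T_n(\theta_1)\preceq T_n(\theta_2)\quad\text{almost surely}.$$

Call a nonnegative sequence *log-concave* if its support is an interval and $v_k^2\ge v_{k-1}v_{k+1}$ whenever all three terms are defined.

**Theorem 2.** If in addition $(w_k)_{k\ge1}$ is log-concave and $m(\theta_1)\ge1$, there is a coupling with
$$T_n(\theta_1)\subseteq T_n(\theta_2)\quad\text{almost surely}.$$

The main theorem of [B2] is the case $w_k\equiv1$, $n=\infty$ (its endpoint $p=1$ is trivial). Theorem 2 also covers the Poisson and binomial laws and the negative binomial laws with shape at least one. Since $w_0$ is unrestricted, it covers the linear fractional laws and all laws on $\{0,1,2\}$, including Janson's counterexamples to growth by size.

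**Corollary 3.** Let $d\ge2$, and consider Bernoulli percolation on the rooted $d$-ary tree or on the $(d+1)$-regular tree. The root cluster conditioned to reach distance $n$ is stochastically increasing in $p\in(0,1]$ under inclusion. The same holds for the cluster conditioned to be infinite, for $p\in[1/d,1]$, where $p=1/d$ means the incipient infinite cluster.

This settles the binomial problem of [B1] for every $d$.

The next theorem shows two limits on extending Theorems 1 and 2. In it, $T_\infty(\mu)$ denotes the tree defined by (1) for an offspring law $\mu$.

**Theorem 4.**

(a) Let $\psi:\{0,1,\dots\}\to\mathbb R$ be nondecreasing, and write $\mu^\lambda(k)\propto\mu(k)e^{\lambda\psi(k)}$. Then $T_\infty(\mu^\lambda)$ stochastically dominates $T_\infty(\mu)$ for $\preceq$, for every finitely supported supercritical $\mu$ and every $\lambda>0$, if and only if $\psi$ is affine.

(b) Theorem 2 is false without the log-concavity hypothesis, even for finitely supported weights and $n=\infty$.

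Finally, let $\mathcal C_p$ be the cluster of the origin in $\mathbb Z^d$, conditioned to be infinite and regarded as a subgraph.

**Theorem 5.** Let $d\ge3$. Put $p_*=1/d$ for bond percolation and $p_*=1/2$ for site percolation. If $p_c<p_1<p_2\le p_*$, there is no coupling with $\mathcal C_{p_1}\subseteq\mathcal C_{p_2}$. Such $p_1,p_2$ exist for site percolation when $d\ge3$, and for bond percolation when $d\ge11$.

Thus Broman's question on $\mathbb Z^d$ has a negative answer for $d\ge11$. Numerical estimates of $p_c$ satisfy the bond hypothesis $p_c<1/d$ for $3\le d\le10$ as well, but we do not prove that inequality. We leave $d=2$ open.

### Method

We use no growth theorem for size-conditioned trees. As in the classical Harris decomposition [AN], we split the children of the root into those whose descendants survive and those whose descendants die out. The obstacle, explained in [B2], is that the dying subtrees *shrink* as a supercritical $\theta$ increases.

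We differentiate in $\theta$. The mass lost by the dying subtrees is distributed as a dying tree biased by its size, and that tree is dominated by a surviving tree. After this replacement, the derivative becomes a reweighting of the number of surviving children, and the reweighting changes sign only once.

## 2. Preliminaries

For signed measures on a finite poset, write $\sigma\le\tau$ if $\sigma(F)\le\tau(F)$ for every increasing real function $F$. Testing constants shows that this forces equal total masses. For probability measures it is equivalent to the existence of an ordered coupling, by Strassen's theorem. **Between measures, $\le$ always denotes this order.**

The locally finite plane trees form a Polish space in the local topology. Each of the relations $\subseteq$ and $\preceq$ holds between two trees if and only if it holds between their restrictions to every height. For $\preceq$ this follows from König's lemma. Hence both relations are closed.

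Couplings of weakly convergent sequences of laws are tight, so the existence of an ordered coupling passes to weak limits. In particular, it suffices to prove Theorems 1 and 2 for finite $n$ and for trees cut at an arbitrary finite height.

We may also assume that $w$ has finite support. Replace $w_k$ by $w_k\mathbf 1_{k\le K}$ and let $K\to\infty$. This preserves log-concavity, and $T_n(\theta)$ converges in law for finite $n$. If $m(\theta_1)>1$, the same inequality holds for large $K$. The case $m(\theta_1)=1$ of Theorem 2 then follows by letting $\theta\downarrow\theta_1$.

So in Sections 2 and 3, $K=\max\{k:w_k>0\}$ is finite.

The following lemma is classical (compare Hoggar [H]). We include a short proof.

**Lemma 6.** If $(v_k)_{k\ge0}$ is log-concave and finitely supported, then $y_j=\sum_kv_k\binom kj$ is log-concave.

*Proof.* The tail sums $V_i=\sum_{k\ge i}v_k$ are log-concave, because
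$$V_i^2-V_{i-1}V_{i+1}=\sum_{k\ge i}(v_iv_k-v_{i-1}v_{k+1})\ge0.$$
Taking tail sums three times gives a log-concave sequence $R$ with
$$R_0=y_0+2y_1+y_2,\qquad R_1=y_1+y_2,\qquad R_2=y_2.$$
The inequality $R_1^2\ge R_0R_2$ is exactly $y_1^2\ge y_0y_2$. Replacing $(v_i)$ by $(V_{i+1})$ replaces $(y_j)$ by $(y_{j+1})$, so iteration gives the remaining inequalities. ∎

### Random words

Consider finite words in the letters $0,1$. Write $u\subseteq u'$ if $u$ is letterwise at most a prefix of $u'$. Write $u\preceq u'$ if $u$ is letterwise at most a subsequence of $u'$.

For $a>0$ and $0\le j\le K$, let $W_j^a$ be the law on words with exactly $j$ ones given by
$$W_j^a(u)=\frac{w_{|u|}\,a^{|u|-j}}{z_j},\qquad z_j=\sum_kw_k\binom kj a^{k-j}>0.$$
The next lemma needs only $K\ge1$, and allows $w_0=0$.

**Lemma 7.**

(a) For the order $\preceq$, we have $W_j^a\le W_{j'}^{a'}$ whenever $j\le j'$ and $a\le a'$.

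(b) If $(w_k)_{k\ge1}$ is log-concave, then $W_0^a\le W_1^a\le\dots\le W_K^a$ for the order $\subseteq$.

*Proof.* (a) The likelihood ratio of the two length distributions is proportional to $(a'/a)^k\binom k{j'}/\binom kj$. This is nondecreasing in $k\ge j$, so we can couple the lengths with $k\le k'$.

Given the lengths, take a uniform word $u'$ of length $k'$ with $j'$ ones. Colour $j$ of its ones red, uniformly at random. Then colour $k-j$ of the other $k'-j$ positions blue, uniformly at random. Read the coloured positions from left to right, writing $1$ for red and $0$ for blue. By symmetry, the result is a uniform word $u$ of length $k$ with $j$ ones, and $u\preceq u'$.

(b) Drop $a$ from the notation. The comparison of lengths already gives $W_0\le W_1$. For the other comparisons we use induction on $K$.

Use tildes for the objects built from the shifted weights $\tilde w_k=w_{k+1}$, and put $\tilde z_K=0$. Under $W_j$ with $j\ge1$, the first letter is $1$ with probability
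$$\frac{\tilde z_{j-1}}{\tilde z_{j-1}+a\tilde z_j}.$$
Lemma 6, applied to $v_k=w_{k+1}a^k$, shows that this probability is nondecreasing in $j$. The rest of the word has law $\tilde W_{j-1}$ if the first letter is $1$, and law $\tilde W_j$ if it is $0$.

For $1\le j<K$, couple the first letters of $W_j$ and $W_{j+1}$ so that they are $(0,0)$, $(0,1)$ or $(1,1)$. The laws of the remaining words are then, respectively,
$$(\tilde W_j,\tilde W_{j+1}),\qquad(\tilde W_j,\tilde W_j),\qquad(\tilde W_{j-1},\tilde W_j).$$
The first case does not occur when $j+1=K$. Each pair that occurs is ordered, by induction. ∎

## 3. Proof of Theorems 1 and 2

We treat two cases together: the order $\preceq$ with arbitrary weights, and the order $\subseteq$ with $(w_k)_{k\ge1}$ log-concave.

### 3.1 Decomposition at the root

Fix $r\ge0$. Let $E_n$ be the finite poset of plane trees of height at most $n+r$ in which each vertex has at most $K$ children.

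For signed measures $\sigma_1,\dots,\sigma_k$ on $E_n$, let $\langle\sigma_1,\dots,\sigma_k\rangle$ be the image of their product under the map that attaches $k$ trees to a new root. This is a measure on $E_{n+1}$. The operation is multilinear, and it preserves $\le$ in each slot when the other slots contain nonnegative measures. Put
$$\Phi(M)=\sum_kw_k\langle\underbrace{M,\dots,M}_{k}\rangle,\qquad L_M(\sigma)=\sum_kw_k\sum_{i=1}^k\langle \underbrace{M,\dots,M}_{i-1},\sigma,\underbrace{M,\dots,M}_{k-i}\rangle .$$
Thus $L_M$ is the derivative of $\Phi$ at $M$.

Let $B_n$ be $\theta$ times the law of $T(\theta)|_{n+r}$. Let $A_n$ be its restriction to trees of height less than $n$. With $x=\theta/f(\theta)$, the branching property gives
$$B_{n+1}=x\Phi(B_n),\qquad A_{n+1}=x\Phi(A_n),\qquad A_0=0.\tag{2}$$
Consequently, if $t$ has height less than $n$, has $|t|$ vertices, and vertex $v$ has $k_v$ children, then
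$$A_n(t)=x^{|t|}\prod_{v\in t}w_{k_v}.\tag{3}$$

For $n\ge1$, define the positive numbers
$$a_n=\sum_tA_n(t),\qquad c_n=\theta-a_n,\qquad s_n=\sum_t|t|A_n(t),$$
and the probability measures
$$P_n=\frac{A_n}{a_n},\qquad D_n(t)=\frac{|t|A_n(t)}{s_n},\qquad Q_n=\frac{B_n-A_n}{c_n}.$$
By (3), $a_n$ and $s_n$ are nondecreasing in $n$, and $c_n$ is nonincreasing.

The measure $Q_n$ is the law of $T_n(\theta)|_{n+r}$, so our task is to show that it increases with $\theta$.

Let $G_j$ be the following law on $E_{n+1}$. Sample a word $u$ from $W_j^{a_n}$ and give the root $|u|$ children. Attach independent subtrees, with law $P_n$ at each letter $0$ and law $Q_n$ at each letter $1$. Expanding $B_n=a_nP_n+c_nQ_n$, with $z_j$ evaluated at $a_n$, gives
$$\begin{aligned}\Phi(B_n)&=\sum_{j\ge0}c_n^jz_jG_j,&\Phi(A_n)&=z_0G_0,\\ L_{B_n}(Q_n)&=\sum_{j\ge1}jc_n^{j-1}z_jG_j,\qquad&L_{A_n}(Q_n)&=z_1G_1.\end{aligned}\tag{4}$$
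In particular $P_{n+1}=G_0$. Setting $\Delta=f(\theta)-f(a_n)=c_{n+1}/x$, we also have
$$Q_{n+1}=\frac{\Phi(B_n)-\Phi(A_n)}{\Delta}=\sum_{j=1}^K\pi_jG_j,\qquad\pi_j=\frac{c_n^jz_j}{\Delta}.\tag{5}$$

**Lemma 8.** For all $\theta$ and $n\ge1$, we have $P_n\le D_n\le Q_n$ and $G_0\le G_1\le\dots\le G_K$.

*Proof.* The second assertion follows from $P_n\le Q_n$. Couple the words by Lemma 7, and then couple the subtrees at matched letters independently.

We prove the first assertion by induction. For $n=1$, both $P_1$ and $D_1$ are concentrated on the one-vertex tree.

Suppose that it holds for $n$. Let $\hat G_1$ be defined like $G_1$, with $D_n$ in place of $Q_n$. Lemma 7 and $P_n\le D_n$ give $G_0\le\hat G_1$. The inequality $D_n\le Q_n$ gives $\hat G_1\le G_1$. By (5), $G_1\le Q_{n+1}$.

A tree's size is one plus the sum of the sizes of its root subtrees. Therefore
$$s_{n+1}D_{n+1}=A_{n+1}+xL_{A_n}(s_nD_n)=a_{n+1}G_0+xs_nz_1\hat G_1.$$
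So $D_{n+1}$ is a mixture of $G_0=P_{n+1}$ and $\hat G_1$. Both lie between $P_{n+1}$ and $Q_{n+1}$. ∎

All these quantities are smooth in $\theta$. From now on, primes denote $d/d\theta$. Since $x'/x=(1-m)/\theta$, equation (3) gives
$$A_n'=a_n'D_n,\qquad a_n'=\frac{1-m}{\theta}\,s_n.\tag{6}$$

The laws $\mu_\theta$ increase in likelihood ratio, and so do the laws $\mu_\theta(\cdot\mid k\ge1)$. Coupling offspring numbers vertex by vertex therefore proves both theorems for $n=0$ and $n=1$. We now use induction on $n\ge1$, separately on the intervals $\{m\ge1\}$ and $\{m\le1\}$. These intervals share an endpoint.

### 3.2 The interval $m\ge1$, for both orders

Assume $Q_n'\ge0$. We prove that $Q_{n+1}'\ge0$.

Put $\gamma_n=-a_n'$. By (6) and the monotonicity of $s_n$,
$$0\le\gamma_n\le\gamma_{n+1},\qquad c_n'=1+\gamma_n.$$
By (6) and Lemma 8,
$$A_n'=-\gamma_nD_n\ge-\gamma_nQ_n.$$

Drop the index $n$ for the next calculation. The linear map $L_B$ preserves $\le$. So does $L_B-L_A$, as one sees by expanding $B=A+cQ$ in the other slots. Since $B'=A'+(1+\gamma)Q+cQ'$,
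$$\begin{aligned}(\Phi(B)-\Phi(A))'&=(L_B-L_A)(A')+(1+\gamma)L_B(Q)+cL_B(Q')\\&\ge-\gamma(L_B-L_A)(Q)+(1+\gamma)L_B(Q)\\&=L_B(Q)+\gamma L_A(Q).\end{aligned}$$
Together with (4) and (5), this yields
$$Q_{n+1}'\ge\sum_{j=1}^K\pi_j\rho_jG_j,\qquad\rho_j=\frac{j+\gamma_n\mathbf 1_{j=1}}{c_n}-\frac{\Delta'}{\Delta}.\tag{7}$$
The left side has total mass zero, so $\sum_j\pi_j\rho_j=0$.

Clearly $\rho_2\le\rho_3\le\dots\le\rho_K$. Moreover $\rho_1\le0$, because $\Delta=c_{n+1}/x$ gives
$$\frac{\Delta'}{\Delta}=\frac{1+\gamma_{n+1}}{c_{n+1}}+\frac{m-1}{\theta}\ge\frac{1+\gamma_n}{c_n}.$$
Hence there is $J\ge1$ such that $\rho_j\le0$ for $j\le J$ and $\rho_j>0$ for $j>J$. For every increasing $F$, Lemma 8 now gives
$$Q_{n+1}'(F)\ge\sum_j\pi_j\rho_j\bigl(G_j(F)-G_J(F)\bigr)\ge0.$$
This completes the induction on $\{m\ge1\}$ and proves Theorem 2.

### 3.3 The interval $m\le1$, for $\preceq$

Assume that $Q_n$ increases on this interval. By (6), $a_n$ increases. So does $P_n$, since
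$$P_n'=\frac{a_n'}{a_n}(D_n-P_n)\ge0.$$
For $1\le j<K$,
$$\frac{\pi_{j+1}}{\pi_j}=\frac{c_n}{a_n}\cdot\frac{\mathbb E_{W_j^{a_n}}\bigl[|u|-j\bigr]}{j+1}.$$
The first factor equals $\mathbb P(Z_n>0)/\mathbb P(Z_n=0)$, which increases with $\theta$. The second increases by Lemma 7(a). So the law $\pi$ is stochastically increasing.

Now sample the mixture (5) at two values of $\theta$. First couple the indices $j$, then couple the words by Lemma 7(a). Finally couple the subtrees at matched letters, using $P_n\le Q_n$ and the monotonicity of $P_n$ and $Q_n$. This shows that $Q_{n+1}$ increases, and proves Theorem 1. ∎

## 4. Regular trees: proof of Corollary 3

By passage to weak limits, it suffices to treat finite $n$, $p<1$, and clusters cut at a finite height. Take $w_k=\binom dk$ and $\theta=p/(1-p)$.

Embed a plane tree with outdegrees at most $d$ in the $d$-ary tree as follows. Independently at each vertex, choose a uniform injection of its children into the $d$ available positions. The image of $T_n(\theta)$ is then the conditioned percolation cluster.

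If $t\preceq t'$, fix an injection witnessing this. Composing it with the random embedding of $t'$ gives a correctly distributed random embedding of $t$, and the two images are nested. Theorem 1 therefore proves the corollary for the $d$-ary tree.

On the $(d+1)$-regular tree, the root uses the weights $w_k^*=\binom{d+1}k$ instead. Only the last step of the induction changes, and we mark its objects with stars. The laws $G_j^*$ still increase in $j$, Section 3.3 is unchanged, and (7) holds with stars. It remains to check that $\rho_1^*\le0$ when $m\ge1$.

Since $\sum_j\pi_j\rho_j=0$, the inequality $\rho_1\le0$ is equivalent to
$$\gamma_n\le\mathbb E_\pi[\,j-1\mid j\ge2\,].$$
The same equivalence holds with stars. With $\xi=c_n/(1+a_n)$, we have $\pi_j\propto\binom dj\xi^j$ and $\pi_j^*\propto\binom{d+1}j\xi^j$. Thus $\pi^*$ dominates $\pi$ in likelihood ratio, and the inequality already proved for $\pi$ implies the one for $\pi^*$. Random embedding finishes the proof as before. ∎

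## 5. Sharpness: proof of Theorem 4

### Part (a)

If $\psi$ is affine, the claim follows from Theorem 1. (When $\mu(0)=0$ there is no conditioning, and it is immediate.)

Conversely, assume the domination property. For $1\le i<k$, put
$$\delta_{i,k}=\psi(i)-\tfrac ik\psi(k)-\bigl(1-\tfrac ik\bigr)\psi(0).$$
The critical laws with support $\{0,i,k\}$ are
$$\nu_y(i)=\frac yi,\qquad\nu_y(k)=\frac{1-y}k,\qquad\nu_y(0)=1-\frac yi-\frac{1-y}k,\qquad0<y<1.$$
Let $U$ be a $\preceq$-increasing event determined by finitely many generations. By (1), $R_U(y)=\mathbb P(T_\infty(\nu_y)\in U)$ is a polynomial. We claim that
$$\delta_{i,k}\,\frac{dR_U}{dy}(y)\ge0\qquad(0<y<1).\tag{8}$$

*Proof of (8).* Assume $\delta_{i,k}\ne0$, fix $y_0$, and put $\mu=\nu_{y_0}$. The function $\psi$ is nondecreasing and nonconstant on $\{0,i,k\}$, so $\mu^\lambda$ is supercritical for $\lambda>0$.

Two laws with this support are exponential tilts of each other exactly when they have the same value of
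$$I(\nu)=\log\nu(i)-\tfrac ik\log\nu(k)-\bigl(1-\tfrac ik\bigr)\log\nu(0).$$
We have $I(\mu^\lambda)=I(\mu)+\lambda\delta_{i,k}$ and $dI(\nu_y)/dy>0$. So for small $\lambda>0$, the law $\mu^\lambda$ is the tilt of some $\nu_{y(\lambda)}$ by a parameter $\theta=1+O(\lambda)$ with $\theta>1$. Here $y(\lambda)$ is smooth, $y(0)=y_0$, and its derivative at $0$ has the sign of $\delta_{i,k}$.

Let $g$ be the generating function of $\nu_{y(\lambda)}$. Let $q$ be the extinction probability for $\mu^\lambda$, and put $a=\theta q$. Then $a/g(a)=\theta/g(\theta)=:x$. The function $g(s)/s$ is strictly convex, and
$$g(s)/s=1+\tfrac12\sigma^2(s-1)^2+O(|s-1|^3)$$
uniformly for small $\lambda$, where the variance $\sigma^2$ is bounded away from zero. It follows that
$$x=1+O(\lambda^2),\qquad a+\theta=2+O(\lambda^2).$$

Suppose $t$ has height $h$, with $Z$ vertices in generation $h$ and $N$ vertices in earlier generations. By (1),
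$$\mathbb P(T_\infty(\mu^\lambda)|_h=t)=\mathbb P(T(\nu_{y(\lambda)})|_h=t)\cdot x^N\sum_{l=0}^{Z-1}\theta^{Z-1-l}a^l.$$
The factor after the dot is $Z+O(\lambda^2)$. Summing over finitely many $t$ gives
$$\mathbb P(T_\infty(\mu^\lambda)\in U)=R_U(y(\lambda))+O(\lambda^2).$$
By hypothesis, the left side is nondecreasing in $\lambda>0$. This proves (8).

*Two choices of $U$.* First let $U$ be the event that the root has at least $k$ children. Then $R_U(y)=1-y$, so
$$\delta_{i,k}\le0\qquad(1\le i<k).\tag{9}$$

Next take $i=1$ and $k\ge3$. Let $U_h$ be the event that at least three root subtrees have height at least $h$. In $T_\infty(\nu_y)$, the root has $k$ children with probability $1-y$. In that case one root subtree is infinite, and the others are independent unconditioned trees.

By Kolmogorov's estimate [AN], each unconditioned tree reaches height $h$ with probability asymptotic to $2/(\sigma^2h)$, where $\sigma^2=(k-1)(1-y)$. Therefore
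$$\lim_{h\to\infty}h^2R_{U_h}(y)=\frac{2(k-2)}{(k-1)(1-y)}.$$
For large $h$ we get $R_{U_h}(2/3)>R_{U_h}(1/3)$, so $R_{U_h}$ has positive derivative somewhere. By (8) and (9), $\delta_{1,k}=0$.

Thus $\psi$ agrees with an affine function except possibly at $2$. The inequalities $\delta_{1,2}\le0$ and $\delta_{2,3}\le0$ bound $\psi(2)$ below and above by the value of that affine function. ∎

### Part (b)

Let $V$ be the event that the vertex $(1,1)$ is absent. This event is decreasing for $\subseteq$. For a supercritical law $\mu$ with extinction probability $q>0$,
$$\mathbb P(T_\infty(\mu)\in V)=\frac{\mu(0)}{1-q}\sum_{k\ge1}\mu(k)(1-q^{k-1})=\frac{\mu(0)^2}{q}.$$

Take $f(s)=1+8s+s^K$, $\theta_1=1$ and $\theta_2=3^{1/K}$. The two offspring laws on $\{0,1,K\}$ are $(1,8,1)/10$ and $(1,8,3)/12$. Both are supercritical for $K\ge3$.

As $K\to\infty$, their extinction probabilities tend to $1/2$ and $1/4$. So the probabilities of $V$ tend to $1/50$ and $1/36$. For large $K$, this decreasing event is more likely at $\theta_2$, which rules out an inclusion coupling. ∎

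## 6. Lattices: proof of Theorem 5

In each case we find a set $X$ of edges or sites such that $\mathcal C_{p_2}$ avoids $X$ with greater probability than $\mathcal C_{p_1}$ does. This rules out an inclusion coupling.

We use the theorem of Grimmett and Marstrand [GM] that, for site or bond percolation, a half-space has the same critical probability as $\mathbb Z^d$. Thus for $p>p_c$, a boundary vertex of a half-space is connected to infinity within that half-space with probability $\eta(p)>0$. Let $\vartheta(p)$ be the probability that the cluster of the origin in $\mathbb Z^d$ is infinite.

### Bonds

Let $\Lambda=\{0,\dots,L-1\}^d$. Take a back-and-forth Hamiltonian path in $\Lambda$ from the origin to a corner, and extend it by one edge to a vertex $v'\notin\Lambda$. The extended path $\Gamma$ has $L^d$ edges.

Let $X$ consist of all other edges with an endpoint in $\Lambda$. Then
$$|X|=(d-1)L^d+dL^{d-1}.$$
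If the cluster is infinite and avoids $X$, it must leave $\Lambda$ along $\Gamma$. It then contains every vertex of $\Lambda$, so $\Gamma$ is open and $X$ is closed.

Conversely, the cluster is infinite and avoids $X$ if $\Gamma$ is open, $X$ is closed, and $v'$ is connected to infinity in the half-space beyond its face of $\Lambda$. These three events are independent. Hence
$$\eta(p)\le\frac{\mathbb P(\mathcal C_p\text{ avoids }X)}{p^{L^d}(1-p)^{|X|}}\le\frac1{\vartheta(p)},$$
and so
$$\lim_{L\to\infty}L^{-d}\log\mathbb P(\mathcal C_p\text{ avoids }X)=\log\bigl(p(1-p)^{d-1}\bigr).$$
The limit is strictly increasing on $(0,1/d]$, so any sufficiently large $L$ works.

### Sites

Write points as $(h,y)\in\mathbb Z\times\mathbb Z^{d-1}$, and call $h$ the height. Let $Y$ be the set of points of $\{0,\dots,L-1\}^{d-1}$ with even coordinate sum. Let $Y'$ be the set of their neighbours in $\mathbb Z^{d-1}$. Put $M=|Y|$ and $M'=|Y'|$.

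Since $M'/M\to1$ as $L\to\infty$, and $p_1<p_2\le1/2$, we may fix $L$ so that
$$p_1^M(1-p_1)^{M'}<p_2^M(1-p_2)^{M'}.\tag{10}$$

List $Y$ as $y_1=0,y_2,\dots,y_M$, with nondecreasing first coordinate. For $N\ge1$ and $0\le i\le M$, put $h_i=N+2i$ for odd $i$ and $h_i=-2i$ for even $i$. Let $\ell_i$ be the straight segment from $(h_{i-1},y_i)$ to $(h_i,y_i)$.

For $i<M$, join $\ell_i$ to $\ell_{i+1}$ by a connected set $\kappa_i$ at height $h_i$. To construct it, start from each of $y_i$ and $y_{i+1}$ and decrease the first coordinate to $-2$. Then join the two endpoints by a shortest path.

In the sequence $\ell_1,\kappa_1,\ell_2,\dots,\ell_M$, nonconsecutive sets are at distance at least two:

* Distinct segments are separated because the points of $Y$ have the same parity.
* The set $\kappa_i$ is separated in height from every other $\kappa_l$, and from every $\ell_l$ with $l<i$.
* The set $\kappa_i$ is separated from $\ell_l$ for $l>i+1$, because decreasing the first coordinate of $y_i$ or $y_{i+1}$ increases its distance from $y_l$, and the rest of $\kappa_i$ has first coordinate $-2$.

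Let $S$ be the union of these sets. Let $v=(h_M,y_M)$, and let $v'$ be the next site beyond $v$ in the direction of $\ell_M$. Let $X$ be the outer vertex boundary of $S$ with $v'$ removed. As $N\to\infty$ with $L$ fixed,
$$|S|=MN+O(1),\qquad|X|=M'N+O(1).$$

If the cluster is infinite and avoids $X$, it contains a path in $S$ from the origin to $v$. By the separation properties, this path visits all of $\{0,\dots,N\}\times Y$. Those sites are open, and the adjacent sites $\{0,\dots,N\}\times Y'\subseteq X$ must be closed.

Conversely, the half-space of heights strictly beyond $h_M$ contains $v'$ and is disjoint from $S\cup X$. It suffices that $S$ be open, $X$ be closed, and $v'$ be connected to infinity in this half-space. Therefore
$$\eta(p)\,p^{|S|}(1-p)^{|X|}\le\mathbb P(\mathcal C_p\text{ avoids }X)\le\frac{\bigl(p^M(1-p)^{M'}\bigr)^{N+1}}{\vartheta(p)}.$$
By (10), any sufficiently large $N$ works.

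### The parameter intervals are nonempty

For sites, Campanino and Russo [CR] proved $p_c(\mathbb Z^3)<1/2$. This covers all $d\ge3$, since $p_c$ is nonincreasing in the dimension.

For bonds, Fitzner and van der Hofstad [FH, Theorem 1.2] proved
$$p_c(\mathbb Z^{11})\le1.01306/21,\qquad p_c(\mathbb Z^{12})\le1.00857/23.$$
We combine these bounds with the standard projection inequality
$$p_c(\mathbb Z^{kd})\le1-\bigl(1-p_c(\mathbb Z^d)\bigr)^{1/k}.$$

To see this inequality, project $\mathbb Z^{kd}$ onto $\mathbb Z^d$ by summing coordinates in blocks of $k$. Explore a cluster in $\mathbb Z^d$, keeping one lift of each vertex reached. Declare an edge to an unreached vertex open if one of its $k$ lifts at the kept vertex is open. Each edge is tested at most once, and distinct edges have disjoint sets of lifts. So this explores a percolation cluster with parameter $1-(1-p)^k$.

Since $-\log(1-1.01306/21)<1/20$, we obtain $p_c(\mathbb Z^{11k})<1/(20k)$. Hence $p_c(\mathbb Z^d)<1/d$ whenever $11k\le d\le20k$ for some $k\ge1$. This covers every $d\ge11$ except $21$, and $p_c(\mathbb Z^{21})\le p_c(\mathbb Z^{12})<1/21$. ∎
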